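# Distributed convex optimization at the communication cost of one Newton step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a sum of convex node and edge costs over a network of $n$ nodes, each owning a variable in $\mathbb R^p$. Distributed Newton-like methods send short messages, but their iteration bounds depend polynomially on the conditioning. An exact Newton step on a network of treewidth $\tau$ passes matrices with about $\tau^2p^2$ entries, and interior point bounds call for at least $\sqrt n$ such steps. We show that the whole problem, with arbitrary and possibly nonsmooth convex costs, can be solved to accuracy $\varepsilon$ with $\tau^2p^2\,\mathrm{polylog}(np/\varepsilon)$ bits on each link. The method makes rank-one updates to a block triangular smoothing matrix. A single potential pays for the updates on all levels of a nested dissection, so the costs of the levels add instead of multiplying. On an arbitrary network, with costs that have short descriptions, the method needs $n^{4/3+o(1)}p\,\mathrm{polylog}(np/\varepsilon)$ rounds, each sending one $p$-dimensional vector per link.

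## 1 Introduction

Let $n$ agents be the nodes of a connected graph $\mathcal G=(\mathcal V,\mathcal E)$, and let node $i$ own a variable $x_i\in\mathbb R^p$. Exchanging messages only with their neighbors, the nodes wish to minimize

$$F(x)=\sum_{i\in\mathcal V}f_i(x_i)+\sum_{\{i,j\}\in\mathcal E}f_{ij}(x_i,x_j),\tag{1}$$

where all costs are convex and known only locally. Examples include the network lasso [14], multistage control, and the penalty reformulation of consensus optimization, in which $f_{ij}$ is a multiple of $\|x_i-x_j\|^2$.

The distributed gradient method [21] is gradient descent on this penalty reformulation. Using curvature is harder, since inverting the Hessian destroys its sparsity. Network Newton [20] truncates a series for the inverse. The DQN methods of Bajović, Jakovetić, Krejić and Krklec Jerinkić [2], which are our starting point, invert the block diagonal and add a diagonal correction. Both send a few vectors per link in each iteration, and their iteration bounds grow polynomially with the condition number of the penalized problem. Behind these works lies the question of how much communication (1) requires if the dependence on conditioning is to be only logarithmic.

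Several partial answers are known.

- For two nodes, a cutting plane method uses $\tilde O(p^2)$ bits [25].
- For quadratic costs and treewidth $\tau$, nested dissection [10] passes Schur complements with $\tilde O(\tau^2p^2)$ entries.
- Khoshfetrat Pakazad, Hansson and Andersen [16] use such elimination inside an interior point method. The standard iteration bounds then multiply the traffic by at least $\sqrt n$. The nearly linear time algorithm of Dong, Lee and Ye [7] also takes this many steps.
- Dual dynamic programming has bounds exponential in $p$ [18].
- The decomposable cutting plane method of [6], and its blackboard implementation [11], make a nearly linear number of oracle calls in total. All answers must reach a common planner, whose traffic grows linearly with $n$.

On arbitrary networks with limited bandwidth, fast algorithms exist for special problems such as Laplacian systems [9] and minimum cost flow [5]. For general costs and fixed $p$, one can collect the input or run a central cutting plane method, in $\tilde O(n^2)$ rounds. We know of no earlier bound with a smaller exponent.

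This paper introduces the Nested Variable Metric (NVM) method and proves two results.

1. On a network of treewidth $\tau$, problem (1) is solved with $\tilde O(\tau^2p^2)$ bits on each link (Theorem 4.1). Up to logarithms, this is the size of one matrix passed in one exact Newton step. On a tree, every link carries $\tilde O(p)$ vectors, as if the network had only two nodes.
2. On every network, problem (1) is solved in $n^{o(1)}\tilde O(n^{4/3}p)$ rounds, provided that each cost has a description of $\tilde O(p^2)$ bits (Theorem 5.3).

NVM differs from the methods above in three respects. First, it does not solve a subproblem afresh when a separator variable changes, which would multiply the iteration counts of the levels. The smoothing noise of a separator is propagated to the variables below it, so that a move of the separator preserves their progress. Second, each separator has its own smoothing weight, which doubles when the separator has been used often. This turns a bound on total progress into a bound for each link. Third, no matrix is transmitted.

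Some ingredients are classical. A Gaussian average minus a log-determinant is the objective of Gaussian variational inference [3]. Multiplicative updates of a Gaussian's mean and factor appear in natural evolution strategies [12], and rank-one changes of metric go back to Shor [24]. As in [2], we use block diagonal dominance [8]. The hierarchical weights and the resulting communication bounds are, to our knowledge, new.

The results concern communication. Local computation is not charged, the logarithmic factors are not optimized, and we make no claim about practical performance.

Section 2 fixes the model. Section 3 presents and analyzes the method. Section 4 treats networks of small treewidth, and Section 5 treats arbitrary networks. Section 6 concludes, and the Appendix analyzes a power iteration with rounding.

## 2 Preliminaries

Norms are Euclidean for vectors and spectral for matrices, unless marked otherwise.

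**Assumption A1.** The costs are convex and Lipschitz, and their Lipschitz constants sum to at most $1$. The function $F$ has a minimizer $x^*$ with $\|x^*\|\le1$.

The two bounds are normalizations. Bounds $L$ and $R$ in their place only change $\varepsilon$ to $\varepsilon/(LR)$, which appears inside logarithms. Our outputs satisfy $\|x_i\|\le2$, so a cost needs to be Lipschitz only on that region; it is replaced by a convex Lipschitz extension outside. In particular, the penalty problem of [2] is covered.

**Assumption A2.** The graph $\mathcal G$ is simple, undirected and connected, with nodes $1,\dots,n$ and $n\ge2$. Node $i$ knows $n$, $p$, the accuracy $\varepsilon\in(0,1/2]$, and the costs that involve $x_i$.

**Assumption A3.** Communication proceeds in synchronous rounds. In one round a link carries $O(p\log n)$ bits in each direction. Nodes have private randomness and unrestricted local computation.

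For $p=1$ this is the CONGEST model. Put $\ell=\ln(2np/\varepsilon)$, and let $\tilde O$ hide a factor $\ell^{O(1)}$. We say that the problem is *solved* if, with probability at least $1-e^{-\ell}$, each node $i$ outputs $x_i$ and $F(x)\le F(x^*)+3\varepsilon$.

In Section 3 we allow any sum $F=\sum_af_a$ on $\mathbb R^N$, $N\le np$, that satisfies A1 and has an *elimination tree*. This consists of the following data, of which each node knows its own part.

- The coordinates are partitioned into nonempty *blocks*, arranged in a rooted tree with $h\le1+\log_2n$ levels. The union of a block $C$ and its ancestors is denoted by $\pi(C)$, and $K_C=|\pi(C)|$.
- Each cost is *attached* to a block $C$ and depends only on the coordinates in $\pi(C)$.
- Each block $C$ has a rooted tree $T_C$ in $\mathcal G$, of depth $d_C$. Each cost attached to $C$ is held by a designated node of $T_C$. The trees of the children of $C$ are node-disjoint, and their nodes belong to $T_C$.

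Two distinct blocks are *unrelated* if neither is an ancestor of the other. Every link lies in at most $h$ of the trees $T_C$. We also use the block norm $\|\xi\|_\infty=\max_C\|\xi_C\|$.

We work with the regularized function

$$\Phi(x)=F(x)+\varepsilon\|x\|^2,$$

and regard $\varepsilon\|x_C\|^2$ as one more cost, attached to $C$ and held by the root of $T_C$. Let $y^*$ be the minimizer of $\Phi$, and let $\Phi^*=\Phi(y^*)$. Comparison with $x^*$ gives

$$\|y^*\|\le1,\qquad \Phi^*\le F(x^*)+\varepsilon,\qquad \Phi(0)-\Phi^*\le1.\tag{2}$$

## 3 Nested Variable Metric method

Subsection 3.1 defines the method, Subsection 3.2 proves linear convergence, and Subsection 3.3 counts the communication.

### 3.1 The general NVM method

Let $c$ be a sufficiently large absolute constant, and set

$$t=c\ell,\quad \omega_0=e^{-t/40},\quad \beta=\omega_0^4,\quad \delta=\frac1{4ht},\quad s=\frac{\delta}{100t},\quad \gamma=\frac{s\delta}{64},\quad J=\Big\lceil\frac{100t}{\gamma}\Big\rceil .$$

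Thus $1/\delta$, $1/s$ and $J$ are $\tilde O(1)$. The constants in expressions $e^{O(\ell)}$ below do not depend on $c$. Hence every quantity of the form $e^{O(\ell)-t/10}$ is at most $\omega_0^2$.

The state of the method has three parts:

- a point $x\in\mathbb R^N$;
- an invertible matrix $B\in\mathbb R^{N\times N}$, whose rows in block $C$ vanish outside the columns $\pi(C)$;
- a number $\omega_C\ge\omega_0$ for each block.

The *weight* $w_C$ is the sum of $\omega_{C'}$ over $C$ and all its descendants $C'$. Let $W$ be the diagonal matrix that equals $w_CI$ on block $C$. For a standard Gaussian vector $g\in\mathbb R^N$, define

$$\varphi(g)=\Phi(x+Bg),\qquad r=\mathbb E\,\nabla\varphi(g),\qquad A=\mathbb E\big[\nabla\varphi(g)\,g^T\big].$$

For smooth costs, integration by parts gives $A=\mathbb E\nabla^2\varphi(g)$. By approximation, $A$ is always symmetric and positive semidefinite. A cost attached to $C$ contributes a term $\varphi_a$ to $\varphi$ that depends only on $g_{\pi(C)}$. Therefore $A_{CC'}=0$ for unrelated blocks.

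The *residual* of block $C$ is the $|C|\times(1+K_C)$ matrix

$$R_C=\big[\,r_C,\ (A-W)_{C,\pi(C)}\,\big].$$

The block is *stable* if $\|R_C\|\le\delta w_C$. A *test* of $C$ either correctly reports that $C$ is stable, or returns vectors $u\in\mathbb R^C$ and $(v_0,v)\in\mathbb R\times\mathbb R^{\pi(C)}$, each of norm at most one, such that

$$u^TR_C\begin{pmatrix}v_0\\ v\end{pmatrix}\ge\frac{\|R_C\|}4\qquad\text{and}\qquad\|R_C\|\ge\frac{\delta w_C}4.\tag{3}$$

We extend $u$ and $v$ by zeros to $\mathbb R^N$. The Appendix implements the test by $O(t)$ products with $R_C$ and $R_C^T$.

**Algorithm 1: NVM in vector format.** Start from $x=0$ and run $\lceil\log_2(1/\varepsilon)\rceil$ phases. In each phase, set $B=\beta I$ and all $\omega_C=\omega_0$, and call Relax on the root block. The procedure Relax$(C)$ is as follows.

- Step 1. Call Relax on all children of $C$.
- Step 2. Test $C$. If it is reported stable, return.
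- Step 3 (update). Set $x\leftarrow x-sv_0Bu$, and then $B\leftarrow B-sBuv^T$.
- Step 4 (safeguard). Raise to $\beta$ every singular value of $B_{CC}$ that is below $\beta$.
- Step 5. If the number of updates of $C$ in this phase is a multiple of $JK_C$, double $\omega_C$. Go to Step 1.

Step 3 changes only the rows of $C$ and its descendants, and it preserves the zero pattern of $B$. The only diagonal block that it changes is $B_{CC}$, whose determinant is multiplied by $1-su^Tv$.

Steps 3–5 do not affect the residual or weight of any block unrelated to $C$. The calls in Step 1 may therefore run in parallel, and may be analyzed as if they ran in sequence. When Relax$(C)$ returns, $C$ and all its descendants are stable.

**Algorithm 2: NVM, distributed implementation.** Every node of $T_C$ stores the rows $\pi(C)$ of $x$ and $B$. The root of $T_C$ also stores $\omega_C$ and the update count. One *pass* through Steps 1–5 is carried out as follows.

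1. The root broadcasts a start signal along $T_C$, and the children of $C$ run in parallel. Their completion signals and the sum of their weights are collected along $T_C$.
2. The root runs the test. For each product with $R_C$ or $R_C^T$ it broadcasts a vector. The holder of cost $a$ multiplies this vector by the matrix $\mathbb E[\nabla_C\varphi_a(g)\,(1,g_{\pi(C)}^T)]$ or by its transpose. The results are summed along $T_C$, and the root subtracts the contribution of $W$.
3. The root broadcasts the outcome. Unless it is "stable", each node applies Steps 3 and 4 to the rows that it stores, and the root applies Step 5.

All stored rows are determined by the broadcast vectors, so their copies agree exactly.

**Remark.** If $\Phi$ is quadratic with Hessian $H$, then $A=B^THB$. Stability of all blocks says that $B^THB\approx W$, so that $B$ is a scaled approximate inverse Cholesky factor. It also says that the Newton step is short in the coordinates $g$.

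### 3.2 Global linear convergence

In this subsection all tests are assumed to answer correctly. We first show that each update decreases a potential, and then that stability of all blocks certifies accuracy.

Call a state *bounded* if $\mathbb E\varphi(g)-\Phi^*\le2$. Put $m^2=\|x\|^2+\|B\|_F^2$. Since $\mathbb E\varphi\ge F(0)-m+\varepsilon m^2$ and $\Phi^*\le F(0)$, a bounded state satisfies

$$m\le3/\varepsilon.\tag{4}$$

Define the potential $\Psi$ and the total weight $M$ by

$$\Psi=\mathbb E\varphi(g)-\Phi^*+\sum_Cw_C\Lambda_C,\qquad \Lambda_C=|C|\ln\frac6\varepsilon-\ln|\det B_{CC}|,$$

$$M=\sum_Cw_C|C|=\sum_C\omega_CK_C .$$

**Lemma 3.1.** *In a bounded state, Steps 3 and 4 at block $C$ together decrease $\Psi$ by at least $\gamma w_C$.*

*Proof.* Let $b(g)=v_0+v^Tg$. Step 3 replaces $\varphi(g)$ by $\varphi(g-s\,b(g)u)$. We claim that

$$\mathbb E\varphi(g-s\,b(g)u)\le\mathbb E\varphi(g)-s\,u^T(rv_0+Av)+s^2t\,u^TAu+\omega_0^2.\tag{5}$$

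It suffices to prove this for smooth costs. Indeed, mollification preserves convexity and Lipschitz constants, and all terms of (5) pass to the limit.

Put $q=u^T\nabla^2\varphi\,u\ge0$, so that $\mathbb Eq(g)=u^TAu$. The first order Taylor term has expectation $-s\,u^T(rv_0+Av)$, and the remainder is

$$\rho(g)=\int_0^s(s-\sigma)\,b(g)^2\,q\big(g-\sigma b(g)u\big)\,d\sigma .$$

Let $\Omega$ be the event that $|b(g)|\le\sqrt t$ and $|u^Tg|\le\sqrt t$. The affine map $g\mapsto g'=g-\sigma b(g)u$ has determinant at least $1-s$. On $\Omega$ we have $\|g'\|^2\le\|g\|^2+3st\le\|g\|^2+1$. A change of variables therefore gives

$$\mathbb E[\mathbf 1_\Omega\,q(g')]\le\frac{e^{1/2}}{1-s}\,\mathbb Eq(g)\le2u^TAu .$$

Hence $\mathbb E[\mathbf 1_\Omega\rho]\le s^2t\,u^TAu$.

Outside $\Omega$ we use the bound $\rho\le2|b|\,\|Bu\|+b^2\|Bu\|^2$, which follows from A1. By (4), its $L^2$ norm is $e^{O(\ell)}$. Since $\mathbb P(\Omega^c)\le e^{-t/3}$, the Cauchy–Schwarz inequality gives $\mathbb E[\mathbf 1_{\Omega^c}\rho]\le\omega_0^2$. This proves (5).

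Step 3 also changes $\Lambda_C$ by $-\ln(1-su^Tv)\le su^Tv+s^2$. Step 4 does not increase $\Lambda_C$. It changes $B$ by at most $\beta\sqrt N$ in Frobenius norm, and hence changes $\mathbb E\varphi$ by at most $\omega_0^2$. The total change of $\Psi$ is thus at most

$$-s\,u^TR_C\begin{pmatrix}v_0\\ v\end{pmatrix}+s^2\big(t\,u^TAu+w_C\big)+2\omega_0^2 .$$

By (3), $w_C\le4\|R_C\|/\delta$ and $u^TAu\le w_C+\|R_C\|\le5\|R_C\|/\delta$. The change is therefore at most

$$-s\|R_C\|\Big(\frac14-\frac{6st}\delta\Big)+2\omega_0^2\le-\frac{s\delta w_C}{32}+2\omega_0^2\le-\gamma w_C.\qquad\Box$$

The next lemma explains why the smoothing never has to be removed. A small reweighting of the Gaussian measure makes the average gradient exactly zero.

**Lemma 3.2.** *If the state is bounded and every block is stable, then $\Phi(x)-\Phi^*\le4M+\omega_0^2$.*

*Proof.* Consider block row $C$ of $A-W$. Its part in the columns $\pi(C)$ has norm at most $\delta w_C$. For a proper descendant $C'$ of $C$, symmetry gives $\|A_{CC'}\|=\|A_{C'C}\|\le\delta w_{C'}$. The weights of the descendants on any one level sum to at most $w_C$. Hence, for every $\xi$,

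$$\|W^{-1}(A-W)\xi\|_\infty\le(\delta\sqrt h+\delta h)\|\xi\|_\infty\le\tfrac12\|\xi\|_\infty .$$

Also $\|W^{-1}r\|_\infty\le\delta$. By the Neumann series, there is a vector $\xi$ with

$$r+A\xi=0,\qquad\|\xi\|_\infty\le2\delta .$$

For a cost $a$ attached to $C$, put $\theta_a=\xi_{\pi(C)}^Tg_{\pi(C)}$. This is a centered Gaussian variable with variance at most $4\delta^2h\le1/t$. Since $\xi^Tg-\theta_a$ is centered and independent of $\nabla\varphi_a(g)$,

$$\sum_a\mathbb E\big[(1+\theta_a)\nabla\varphi_a(g)\big]=r+A\xi=0.\tag{6}$$

For a fixed $z$, convexity gives

$$D_a(z):=\varphi_a(z)-\varphi_a(g)-\nabla\varphi_a(g)^T(z-g)\ge0 .$$

Take $z=B^{-1}(y^*-x)$. Since $D_a(0)-D_a(z)=\varphi_a(0)-\varphi_a(z)+\nabla\varphi_a(g)^Tz$, identity (6) yields

$$\Phi(x)-\Phi^*=\sum_a\mathbb E\big[(1+\theta_a)\big(D_a(0)-D_a(z)\big)\big].\tag{7}$$

When $|\theta_a|\le1$, the integrand is at most $2D_a(0)$. The complementary event has probability at most $2e^{-t/2}$. For a cost with Lipschitz constant $L_a$ we have $|D_a(0)-D_a(z)|\le2L_a\|y^*-x\|$. For each of the at most $N$ quadratic terms, the corresponding bound is $\|Bg\|^2+\|x+Bg-y^*\|^2$. By (2) and (4), the $L^2$ norms of the integrands in (7) sum to $e^{O(\ell)}$. So the complementary events contribute at most $\omega_0^2$ in total.

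Finally, by Jensen's inequality and stability,

$$\sum_a\mathbb ED_a(0)=\varphi(0)-\mathbb E\varphi(g)+\operatorname{tr}A\le\operatorname{tr}A\le(1+\delta)M .$$

Substituting in (7) completes the proof. $\Box$

We can now state the main convergence result.

**Theorem 3.1.** *Let A1 hold, and suppose that a phase starts at a point with $\Phi(x)-\Phi^*\le\Delta$, where $\varepsilon\le\Delta\le1$. Then each block $C$ is updated at most $(t+1)JK_C=\tilde O(K_C)$ times in the phase. The phase ends at a point with $\Phi(x)-\Phi^*\le\Delta/2$.*

*Proof.* The initial values satisfy $M_0\le N^2\omega_0$ and $\Psi_0\le\Delta+\omega_0^2+tM_0\le2\Delta$. We show by induction that every state of the phase is bounded and satisfies

$$0\le\Psi\le\Psi_0-99t\,(M-M_0).\tag{8}$$

This holds initially. Suppose that all states before some update are bounded. After Step 4, by (4), the singular values of every diagonal block of $B$ lie in $[\beta,6/\varepsilon]$. Hence $0\le\Lambda_P\le t|P|$ for every block $P$. In particular, $0\le\mathbb E\varphi-\Phi^*\le\Psi$.

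Doubling $\omega_C$ adds its old value to the weights of $C$ and its ancestors. This increases $M$ by $\omega_CK_C$ and increases $\Psi$ by at most $t\omega_CK_C$. The doubling is preceded by $JK_C$ updates of $C$ made with this value of $\omega_C$. By Lemma 3.1 and $w_C\ge\omega_C$, those updates decreased $\Psi$ by at least

$$JK_C\,\gamma\,\omega_C\ge100t\,\omega_CK_C .$$

Different doublings are charged to different updates, and all other updates also decrease $\Psi$. This gives (8). Since $\Psi\le2\Delta\le2$, the new state is bounded, and the induction is complete.

By (8), $M\le M_0+2\Delta/(99t)\le\Delta/20$ throughout the phase. In particular $\omega_C\le1$, so $\omega_C$ doubles at most $\log_2(1/\omega_0)\le t$ times. This bounds the number of updates of each block, so the phase terminates. All blocks are then stable, and Lemma 3.2 gives $\Phi(x)-\Phi^*\le\Delta/5+\omega_0^2\le\Delta/2$. $\Box$

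### 3.3 Communication cost

**Theorem 3.2.** *Let A1–A3 hold, and let an elimination tree be given. Then Algorithm 2 solves the problem. For each block $C$, it sends $\tilde O(K_C^2)$ bits over each link of $T_C$. The number of rounds is*

$$\tilde O\Big(\sum_CK_C\big(d_C+1+K_C/p\big)\Big).\tag{9}$$

*Proof.* By (2) and Theorem 3.1, the final point satisfies $\Phi(x)\le\Phi^*+\varepsilon\le F(x^*)+2\varepsilon$. Hence $F(x)\le F(x^*)+2\varepsilon$ and $\|x\|^2\le2$.

Every pass at $C$ ends with either an update or a return, and Relax$(C)$ is called once in each pass of its parent. So the number of passes at $C$ in a phase is one plus the number of updates of $C$ and its ancestors. By Theorem 3.1 this is $\tilde O(K_C)$.

Apart from the work of the children, a pass consists of $O(t)$ broadcasts and summations along $T_C$. By the Appendix, each involves $O(K_C)$ numbers of $O(t)$ bits. A pass therefore costs $\tilde O(K_C)$ bits per link and, with pipelining, $\tilde O(d_C+1+K_C/p)$ rounds. Sharing a link among $h$ trees costs at most a further factor $h$. Summing over passes and phases gives both bounds.

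At most $\tilde O(N^2)$ tests are made up to the first wrong answer, and each errs with probability $O(\sqrt N\omega_0)$. The total failure probability is thus at most $e^{-\ell}$. $\Box$

## 4 Networks of small treewidth

### 4.1 NVM with nested dissection

Let $\mathcal G$ have treewidth $\tau$. Every subgraph then has a set of at most $\tau+1$ nodes whose removal leaves components with at most half of its nodes [22]. Remove such a set from $\mathcal G$, and repeat in each remaining component. This *nested dissection* depends only on the network, and we assume that it has been set up beforehand.

**Theorem 4.1.** *Let A1–A3 hold, and let $\mathcal G$ have treewidth $\tau$. Given the nested dissection, NVM solves problem (1) with $\tilde O(\tau^2p^2)$ bits on each link, in $\tilde O(n\tau^2p)$ rounds.*

*Proof.* The variables of each separator form a block $C$. Let $V_C$ be the component from which the separator was removed, and let $T_C$ be a spanning tree of $V_C$. There are $h\le1+\log_2n$ levels, and $K_C\le h(\tau+1)p$.

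The endpoints of an edge never lie in unrelated blocks. We attach $f_{ij}$ to the lower of the two blocks, and let an endpoint in that block hold it. We attach $f_i$ to the block of node $i$, which holds it. This gives an elimination tree.

Each link lies in at most $h$ trees, so Theorem 3.2 gives the bound on bits. There are at most $n$ blocks, and $\sum_Cd_C\le\sum_C|V_C|\le nh$. So (9) gives the bound on rounds. $\Box$

### 4.2 Discussion

On a tree, the separators are centroids. The nodes can find them from subtree sizes with $O(\log^2n)$ bits per link, so no prior setup is needed. Each link then carries $\tilde O(p)$ vectors. For the penalty problem of [2], the penalty parameter and the constants of the costs enter only through $\ell$.

In comparison, a method that uses every link in every iteration sends $\Omega(n)$ vectors per link on a path, since information must travel from one end to the other. For the same reason, the number of rounds in Theorem 4.1 is optimal on paths, up to logarithms, when $p$ is fixed.

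The parameters of NVM depend only on $n$, $p$, $h$ and the normalized accuracy. No strong convexity constant or spectral gap is needed. A node accesses its costs only through Gaussian integrals of their gradients, in dimension at most $2p$.

## 5 Extensions

A general network may have treewidth of order $n$. We reduce it to a smaller problem by moving cost descriptions inside its well connected parts.

**Assumption A4.** Each cost is specified by a string of $\tilde O(p^2)$ bits, under a decoding rule known to all nodes.

Quadratic functions, norms of affine maps, and maxima of $O(p)$ affine functions are examples, when their coefficients have $\tilde O(1)$ bits. We use two known results.

**Theorem 5.1** ([4], Theorems 1.1 and 1.2). *The following tasks have deterministic CONGEST algorithms.*

*(a) In $n^{o(1)}$ rounds, find node-disjoint subgraphs of conductance at least $n^{-o(1)}$ that together contain at least half of the edges.*

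*(b) In a graph of conductance $\phi$, suppose that each node $i$ is the source and the destination of $O(L\deg i)$ messages. Deliver all messages in $L\,\mathrm{poly}(1/\phi)\,n^{o(1)}$ rounds.*

**Theorem 5.2** ([13]; see [23], Section 15.4). *Let $H$ be a graph with edge capacities and a set of terminals. There is a tree on the terminals with the following property. For each tree edge $e=\{i,j\}$, some minimum $i$–$j$ cut of $H$ splits the terminals exactly as the removal of $e$ does. If $\lambda_e$ is the capacity of this cut, then the maximum flow between any two terminals equals the smallest $\lambda_e$ on the tree path between them.*

**Lemma 5.1.** *Let $Q$ be a connected subgraph with $q$ nodes, and let $1\le k\le 2n$. Suppose that each edge carries one item and each node carries at most $k$ items, each of $\tilde O(p^2)$ bits. In $n^{o(1)}\tilde O(qkp)$ rounds, the nodes of $Q$ can be partitioned into parts, each with a leader, so that:*

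- *at most $(q/k)\log_2q$ edges join different parts;*
- *each leader receives the items of all nodes and edges inside its part.*

*Proof.* Apply Theorem 5.1(a) repeatedly to the edges not yet covered. After $O(\log n)$ repetitions, the edges of $Q$ are partitioned into subgraphs $X$ of conductance $n^{-o(1)}$, and each node lies in $O(\log n)$ of them.

Form a bipartite graph $H$ that joins node $i$ to each subgraph $X$ containing it, with capacity $\deg_Xi$. The graph $H$ has $O(q\log n)$ edges, so all nodes learn it in $\tilde O(q)$ rounds. They all compute the same tree from Theorem 5.2, with the nodes of $Q$ as terminals.

A cut of $H$ separates each $X$ from all of its nodes on one side. It follows that, for each tree edge $e$,

$$\text{at most }\lambda_e\text{ edges of }Q\text{ cross the split defined by }e.\tag{10}$$

*The partition.* Delete tree edges one at a time, as follows. An edge $e$ is deleted if it splits its current component into two sides, the smaller of which has more than $k\lambda_e$ nodes. The final components are the parts.

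Each node lies on the smaller side at most $\log_2q$ times. So the deleted edges have total capacity at most $(q/k)\log_2q$. Every edge of $Q$ between different parts crosses the split of some deleted edge, and (10) gives the first claim.

In each part $P$, choose a centroid of its tree as the leader. For a tree edge $e$ of $P$, let $P_e$ be the side of $P$ that does not contain the leader. Then $|P_e|\le|P|/2$, and therefore $|P_e|\le k\lambda_e$.

*The load.* For a node $i$ other than a leader, let $e(i)$ be an edge of smallest capacity on the tree path to its leader. Let $a_i$ count the items of $i$ and of its edges inside its part. These items are of three kinds.

- Node $i$ has at most $k\le k\lambda_{e(i)}$ items of its own.
- It has at most $k\lambda_{e(i)}$ edges to $P_{e(i)}$.
- Its remaining edges in the part cross the split of $e(i)$. By (10), all nodes with $e(i)=e$ together have at most $\lambda_e$ such edges.

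Consequently,

$$\sum_ia_i/\lambda_{e(i)}\le3kq.\tag{11}$$

*The routing.* Cut each item into $b=\tilde O(p)$ packets of $O(p\log n)$ bits. For each $i$, take an integral flow of value $\lambda_{e(i)}$ in $H$ from $i$ to its leader, decomposed into simple unit paths. Give each packet of $i$ a uniformly random path of this flow, and an independent uniformly random starting step among $\lceil3bkq\rceil$ steps, as in [19]. Once started, a packet crosses one subgraph $X$ per step.

By (11), the expected number of packets on an edge of $H$ in any step is at most its capacity. By Chernoff's inequality and a union bound, some choice exceeds the capacities only by a factor $\tilde O(1)$ in all steps. After the numbers $a_i$ are broadcast, all nodes compute the same such choice.

Each step is executed in $n^{o(1)}\tilde O(1)$ rounds by Theorem 5.1(b), using $p$ parallel copies in all of the edge-disjoint subgraphs $X$ at once. There are $\tilde O(qkp)$ steps. $\Box$

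The second lemma is the usual ball growing argument [1].

**Lemma 5.2.** *In $O(n^{4/3})$ rounds, one can find a nonempty set $Z$ of $O(n^{1/3}\log n)$ nodes, together with a spanning tree of depth $O(n^{2/3})$ in each component of $\mathcal G-Z$.*

*Proof.* Put $d=\lceil n^{2/3}\rceil$, and start with $Z=\{1\}$. In each unfinished component, run a breadth-first search. If its depth is less than $2d$, declare the component finished.

Otherwise, let $b_j$ be the size of the ball of radius $j$ around the source. Some $j$ with $d\le j<2d$ satisfies $b_{j+1}\le n^{1/d}b_j$. Add layer $j+1$ to $Z$, and declare the ball of radius $j$ finished.

The layer has $O(b_j\log n/d)$ nodes, and finished balls are disjoint. This bounds $|Z|$. Each iteration takes $O(n)$ rounds, and each such ball has at least $d$ nodes. Hence there are at most $n/d+1$ iterations. $\Box$

**Theorem 5.3.** *Under A1–A4, problem (1) can be solved on every network, without prior setup, in $n^{o(1)}\tilde O(n^{4/3}p)$ rounds.*

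*Proof.* Compute $Z$ by Lemma 5.2. In all components $Q$ of $\mathcal G-Z$ in parallel, apply Lemma 5.1 with $k=|Z|+\lceil n^{1/3}\rceil$. The item of an edge is its cost. The items of a node are its own cost and the costs of its edges to $Z$. This takes $n^{o(1)}\tilde O(n^{4/3}p)$ rounds.

Let $S_Q$ be the set of endpoints of the edges between different parts of $Q$. Then $\nu:=\sum_Q|S_Q|=\tilde O(n^{2/3})$. Broadcast $Z$ and the sets $S_Q$.

The leader of each part $P\subseteq Q$ replaces the costs that it gathered by a single cost. This is the minimum of their sum over the variables $x_{P\setminus S_Q}$, subject to $\|x_{P\setminus S_Q}\|\le1$. These variables occur in no other cost. Partial minimization preserves convexity and the Lipschitz bound, and $x^*$ satisfies the added constraints. So the reduced problem satisfies A1 and has the same optimal value.

The reduced problem has an elimination tree with two levels.

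- The root block consists of the variables of $Z$, with a spanning tree of $\mathcal G$.
- Its children consist of the variables of the nonempty sets $S_Q$, with the trees of Lemma 5.2. Their depths satisfy $d_Q\le|Q|$ and $d_Q=O(n^{2/3})$.

A cost held in $Q$ is attached to $S_Q$ if this set is nonempty. All other costs are attached to the root.

There are at most $\nu$ children. Thus (9) is $\tilde O(p)$ times

$$|Z|n+\sum_{S_Q\ne\emptyset}\big(|Z|+|S_Q|\big)\big(d_Q+|Z|+|S_Q|\big)=O\big(|Z|n+\nu n^{2/3}+\nu|Z|^2+\nu^2\big)=\tilde O(n^{4/3}).$$

After NVM ends, the leaders compute the minimizing values of the eliminated variables. They broadcast these values, rounded to $O(\ell)$ bits per coordinate, in $\tilde O(n)$ rounds. The rounding adds at most $\varepsilon$ to the error $2\varepsilon$ obtained in the proof of Theorem 3.2. $\Box$

## 6 Conclusions

On a network of treewidth $\tau$, an arbitrary convex problem of the form (1) can be solved while each link carries, up to logarithms, only as many bits as one Schur complement of an exact Newton step. The size of the network and the conditioning enter only through those logarithms, and no smoothness is required. On arbitrary networks, for costs with short descriptions, the same method lowers the exponent of $n$ in the number of rounds from $2$ to $4/3$.

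We prove no matching lower bounds, and the dependence on $\tau$ may be improvable. We also leave open whether $\tilde O(np)$ rounds suffice on every network.

## Appendix

We implement the test of a block in a bounded state. Write $R=R_C$, $w=w_C$ and $\sigma=\|R\|$.

By (4) and the bound $w\le M\le1$, the norms of all contributions to $R$ sum to $e^{O(\ell)}$. Rounding every transmitted number to $O(t)$ bits therefore gives each product below with absolute error at most $\omega_0^4$.

We use the power method with a random start, as in [17]. The root draws a uniformly random unit vector $z_0$. For $j=0,\dots,\lceil t\rceil$, it computes $y_j\approx Rz_j$ and obtains $z_{j+1}$ by normalizing the computed value of $R^Ty_j$. If that value is zero, any unit vector is used. Let $j^*$ maximize $\|y_j\|$.

- If $\|y_{j^*}\|\le\delta w/3$, the test reports "stable".
- Otherwise it returns $u=y_{j^*}/\|y_{j^*}\|$ and $(v_0,v)=z_{j^*}$, both rounded toward zero.

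If $\sigma<\delta w/4$, the test reports "stable", which is correct.

Suppose now that $\sigma\ge\delta w/4$, and recall that $w\ge\omega_0$. The computed value of $R^Ty_j/\sigma^2$ then differs from $R^TRz_j/\sigma^2$ by at most $\omega_0/10$. Let $\alpha_j$ be the component of $z_j$ along a top right singular vector of $R$. Except with probability $O(\sqrt N\omega_0)$, we have $|\alpha_0|\ge\omega_0$.

As long as $\|Rz_j\|\le\sigma/2$, the computed value of $R^Ty_j/\sigma^2$ has norm at most $0.6$. Its component along the singular vector has absolute value at least $0.9|\alpha_j|$. Hence $|\alpha_{j+1}|\ge1.5|\alpha_j|$. This cannot continue for $t$ steps, so $\|y_{j^*}\|\ge0.49\sigma$.

If the test reports "stable", it follows that $\sigma<\delta w$, and the report is correct. Otherwise, before rounding, $u^TRz_{j^*}\ge0.48\sigma$. After rounding this quantity is at least $\sigma/4$, so (3) holds. $\Box$
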